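\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}
\setlength{\parskip}{.25cm}
\title{The Singularities of the Leaf Space and the Heat Invariants of the Basic Laplacian of a Riemannian Foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a Riemannian foliation has regular closure, its space of leaf closures is an orbifold. We determine which singularities of this orbifold are always detected by the heat invariants. Any two closed, connected, locally orientable orbifolds of the same dimension $m\ge3$ carry smooth metrics whose heat traces on functions agree to infinite order. They carry metrics whose heat traces agree to infinite order on forms of every degree if and only if they have the same Euler characteristic and both or neither have singularities of codimension two. For the basic Laplacian on functions, agreement can be reached with the transverse metrics held fixed, provided the volumes are equal. We also show that the entire basic spectrum does not determine whether a foliation has regular closure.
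\end{abstract}

\section{Introduction}

Let $\mathcal F$ be a Riemannian foliation, with leaves of dimension $p\ge1$, of a closed connected manifold $M$ with a bundle-like metric. The functions that are constant on the leaves are called basic. They descend to the space $X=M/\overline{\mathcal F}$ of leaf closures, which we call the leaf space, and the basic Laplacian $\Delta_B$ acts on them with discrete spectrum \cite{PaRi}. The foliation has \emph{regular closure} if all its leaf closures have the same dimension. In that case $X$ is an orbifold, whose singular points are the leaf closures with holonomy \cite{Molino}. Otherwise $X$ has further singular strata, made up of the smaller leaf closures.

A central problem is to decide how much of this structure is determined by the spectrum. Richardson \cite{Ri} obtained the short time expansion of the basic heat trace. Sandoval \cite{Sa} turned to the basic wave trace at nonzero times in search of invariants beyond those of the heat kernel. She obtained a full trace formula, under a cleanness assumption, for regular closure, and a partial one otherwise. Two questions lie behind this work. How much do the heat invariants say about the singularities of $X$? And can the spectrum tell regular closure from singular closure?

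For orbifolds the first question has been studied at length. Dryden, Gordon, Greenwald and Webb \cite{DGGW} proved that the heat invariants on functions detect primitive singular strata of odd codimension. Equivalently, they detect the failure of local orientability \cite{RS}. Gittins, Gordon, Khalile, Membrillo Solis, Sandoval and Stanhope \cite{G6} proved that the heat invariants on functions and $1$-forms together detect singular sets of codimension at most three. The other singularities also contribute to the heat trace, but their contributions are mixed with integrals of curvature. One might hope to separate the two by some nonlinear use of the whole infinite sequence of coefficients. In the opposite direction, Gordon and Rossetti \cite{GR} found orbifolds and manifolds with the same spectrum on forms of middle degree. For the second question, Adelstein and Sandoval \cite{AS} found two isospectral orbit spaces, only one of which is an orbifold. Both of their actions have singular orbits.

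We answer both questions. In dimensions three and higher, the theorems of \cite{DGGW} and \cite{G6} turn out to be sharp for \emph{every} orbifold. A locally orientable orbifold has a metric with all the heat invariants of a smooth manifold. If it has no singularities of codimension two, this can be arranged on forms of all degrees at once. More generally, we find necessary and sufficient conditions for two locally orientable orbifolds to carry metrics with the same heat invariants. For manifolds, the result says that the Euler characteristic is the only topological information contained in the heat invariants of the Hodge Laplacians. For a foliation, we show that the basic heat invariants can be matched by changing only the metric along the leaves. The answer to the second question is no: in every dimension $m\geq2$, the spectrum of a round $m$-sphere is the basic spectrum of a flow whose leaf closures have $m$ different dimensions.

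The matching is done by an infinite sequence of small perturbations, as in Borel's lemma, shared between the two spaces. The closest earlier flexibility results are those of Colin de Verdi\`ere \cite{CdV} and Lohkamp \cite{Lo}, which prescribe finitely many eigenvalues and, in the latter case, the volume and total scalar curvature as well. We use Patodi's cancellation argument \cite{Pa} and the leading terms of the heat invariants found by Branson, Gilkey and \O rsted \cite{BGO}. The use of Euler--Lagrange tensors and product manifolds to test a local invariant follows Gilkey \cite{Gi}. The main new step is a bound, independent of the order of the heat invariant, on the degree of nonlinearity needed to move it in any admissible direction.

Our results for regular closure concern the heat invariants. We do not construct a connected singular orbifold that is isospectral to a manifold, and that question is not settled here. What we show is that a general proof of impossibility would have to use more than the heat invariants.

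Section 2 describes the setting and the linear relations satisfied by the heat invariants. The main results are stated in Section 3 and proved in Section 4. Section 5 gives examples.

\section{The Setting and Basic Results}

All orbifolds are smooth, effective, closed and connected. Laplacians are nonnegative. We write $R$, $\rho$ and $\tau$ for the curvature tensor, the Ricci tensor and the scalar curvature.

\subsection{The Leaf Space and Its Heat Invariants}

Suppose that $\mathcal F$ has regular closure, and let $m=\dim X$. The transverse metric makes $X$ a Riemannian orbifold. The volume of $M$ pushes forward to $\phi\,dv_X$, where $\phi$ is smooth and positive, and $\Delta_B$ is the operator on $L^2(\phi\,dv_X)$ with quadratic form $\int|\nabla v|^2\phi\,dv_X$; see \cite[Section 3.1]{Ri}. Hence $\Delta_B$ is unitarily equivalent to
\begin{equation}\label{e:schr}
\Delta_X+V,\qquad V=-\phi^{-1/2}\Delta_X\phi^{1/2}.
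\end{equation}

Every Riemannian orbifold is such a leaf space, with $\phi$ constant. One takes the unitary frame bundle of its complexified tangent bundle, with a connection metric, foliated by the orbits of $U(m)$. The basic Laplacians on forms are then the Hodge Laplacians $\Delta^r$, $0\le r\le m$, of $X$.

{\bf Definition 1:} An orbifold is \emph{locally orientable} if each isotropy group preserves the orientation of its chart. Equivalently, the fixed set of each isotropy element has even codimension. Every manifold is locally orientable.

We recall the form of the heat trace from \cite{Do,DGGW,G6,Ri}. Let $L$ be $\Delta^r$ or the operator \eqref{e:schr}. Modulo $O(t^\infty)$, the trace of $e^{-tL}$ is a finite sum, over charts $\widetilde U/G$, of terms
\begin{equation}\label{e:local}
\frac1{|G|}\sum_{\gamma\in G}\int_{\widetilde U}\beta(x)\,\tr\bigl(\gamma K_t(\gamma^{-1}x,x)\bigr)\,dv(x).
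\end{equation}
Here the functions $\beta$ form a partition of unity and $K_t$ is the usual heat parametrix. Suppose that $\gamma$ has a fixed set of dimension $d$ and acts by $\gamma_\perp$ on its normal bundle. Then the corresponding integral has an expansion in the powers $t^{-d/2+k}$, $k\geq0$, with leading term
\begin{equation}\label{e:lead}
(4\pi t)^{-d/2}\int_{\operatorname{Fix}\gamma}\frac{\beta\,\tr\gamma}{\det(1-\gamma_\perp)} .
\end{equation}
So for locally orientable $X$,
\[
\Tr e^{-tL}\sim(4\pi t)^{-m/2}\sum_{j\ge0}a_j(L)\,t^j .
\]
The numbers $a_j(L)$ are the heat invariants, and we put $a_j^r=a_j(\Delta^r)$. They are \emph{local}: if $L$ is changed on a compact subset of the regular part of $X$, then $a_j(L)$ changes by the integral of the change in the usual heat density.

\subsection{The Heat Polynomials}

Let $X$ be locally orientable, of dimension $m\ge3$. The Hodge star is defined in each chart and commutes with the isotropy group, so $a_j^r=a_j^{m-r}$. Thus $\sum_r(-y)^ra_j^r$ is a linear combination of the polynomials $y^i(1-y)^{m-2i}$, $0\le i\le m/2$.

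{\bf Definition 2:} The \emph{heat polynomials} $P_j=P_j(X,g)\in\R[u]$ are defined by
\[
\sum_{r=0}^m(-y)^ra_j^r=(1-y)^mP_j(u),\qquad u=\frac16+\frac{y}{(1-y)^2}.
\]

The polynomial $P_j$ carries the same information as $(a_j^0,\dots,a_j^m)$, and $a_j^0=P_j(1/6)$. The definition makes sense in every dimension, and by the K\"unneth formula the series $\sum_jP_jt^j$ is multiplicative under Riemannian products.

A singular stratum $N$ of codimension two has as isotropy a cyclic group of rotations, of some order $\nu_N\ge2$.

{\bf Definition 3:} The \emph{cone volume} of $(X,g)$ is
\[
\mathcal E(X,g)=\sum_{\operatorname{codim}N=2}\frac{(\nu_N-1)^2}{\nu_N}\vol(N).
\]

Let $\chi(X)$ denote the Euler characteristic of the underlying space.

\begin{lem}\label{l:relations}
The heat polynomials have the following properties.
\begin{itemize}
\item[(1)] $\deg P_j\le\min(j,m/2)$.
\item[(2)] If $m$ is even, the coefficient of $u^{m/2}$ in $P_j$ is $(4\pi)^{m/2}\chi(X)$ for $j=m/2$ and is zero otherwise. If $m$ is odd, $\chi(X)=0$.
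\item[(3)] $P_0=\vol(X)$ and $P_1(0)=\frac\pi3\mathcal E(X,g)$. On a manifold, $P_1=u\int\tau$.
\end{itemize}
\end{lem}

\begin{proof}
For (1) we must show that $(1-y)^{m-2j}$ divides $\sum_r(-y)^ra_j^r$ when $2j<m$. We adapt the argument of \cite{Pa} to each term of \eqref{e:local}.

A matrix $B$ acts on $\Lambda\R^m$ by a derivation $\widehat B$. Let $\mathcal D_k$ be the span of the products of at most $k$ such derivations. Use normal coordinates and a radially parallel frame centred at a fixed point $x_0$ of $\gamma$, so that $\gamma$ acts by a constant matrix. The connection form $\omega$ takes values in $\mathcal D_1$, and the Weitzenb\"ock endomorphism $E$ takes values in $\mathcal D_2$. Write
\[
K_t(x,x')\sim(4\pi t)^{-m/2}e^{-\operatorname{dist}(x,x')^2/4t}\sum_it^i\,\Theta_i(x,x').
\]
Give $\partial^\alpha g$, $\partial^\alpha\omega$ and $\partial^\alpha E$ the weights $|\alpha|$, $|\alpha|+1$ and $|\alpha|+2$. By the transport equations, a derivative of order $l$ of $\Theta_i$ at $(x_0,x_0)$ is a universal polynomial of weight $2i+l$ in these quantities. It therefore lies in $\mathcal D_{2i+l}$.

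Let $d=\dim\operatorname{Fix}\gamma$, and apply Laplace's method in the normal directions. The coefficient of $t^{-d/2+k}$ involves only derivatives with $2i+l\le2k$. After summing over $r$ with the factor $(-y)^r$, its integrand is thus a linear combination of expressions
\[
\tr\bigl(\Lambda(-y\gamma)\widehat B_1\cdots\widehat B_b\bigr)
=\partial_{z_1}\cdots\partial_{z_b}\det\bigl(1-y\gamma e^{z_1B_1}\cdots e^{z_bB_b}\bigr)\big|_{z=0},
\qquad b\le2k .
\]
In a basis adapted to $\gamma$, there are $d$ rows of $1-y\gamma$ divisible by $1-y$. In each term produced by the product rule, at most $b$ rows are differentiated. So the expression is divisible by $(1-y)^{d-2k}$. It contributes to the invariant of order $j=k+(m-d)/2$, and $d-2k=m-2j$. This proves (1).

For (2), the McKean--Singer formula gives $\sum_r(-1)^r\Tr e^{-t\Delta^r}=\chi(X)$. If $m$ is odd, the expansion has no constant term. If $m$ is even, the value of $(1-y)^mP_j(u)$ at $y=1$ is the coefficient of $u^{m/2}$.

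For (3), the interior part of $a_1^r$ is $\bigl(\frac16\binom mr-\binom{m-2}{r-1}\bigr)\int\tau$, and this contributes $u\int\tau$ to $P_1$. For a rotation $\gamma$ of one plane through an angle $\theta$,
\[
\frac{\det(1-y\gamma)}{\det(1-\gamma_\perp)}=(1-y)^m\Bigl(\frac1{4\sin^2(\theta/2)}+u-\frac16\Bigr).
\]
We have $\sum_{l=1}^{\nu-1}\bigl(4\sin^2(\pi l/\nu)\bigr)^{-1}=(\nu^2-1)/12$. By \eqref{e:lead}, a stratum $N$ of codimension two and order $\nu$ therefore contributes
\[
4\pi\vol(N)\,\frac{\nu-1}{\nu}\Bigl(u+\frac{\nu-1}{12}\Bigr)
\]
to $P_1$. Strata of higher codimension do not contribute.
\end{proof}

Put $s=\lfloor(m-3)/2\rfloor$, so that $s+1$ is the largest integer less than $m/2$. Define
\[
\mathcal V_0=\R,\qquad \mathcal V_1=\R u,\qquad
\mathcal V_j=\{P\in\R[u]:\deg P\le\min(j,s+1)\}\quad(j\ge2).
\]
The lemma has the following immediate consequence.

\begin{cor}\label{c:difference}
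If $(X_1,g_1)$ and $(X_2,g_2)$ have the same Euler characteristic and the same cone volume, then $P_j(X_1,g_1)-P_j(X_2,g_2)\in\mathcal V_j$ for all $j$.
\end{cor}

\subsection{Leading Terms}

Let $L=\nabla^*\nabla-E$ act on a bundle with curvature $\Omega$ over a closed manifold. The result we need from \cite{BGO} is that, for $j\ge3$,
\begin{align}\label{e:bgo}
a_j(L)=\varepsilon_j\int\tr\Bigl\{&(j^2-j-1)|\nabla^{j-2}\tau|^2+2|\nabla^{j-2}\rho|^2\nonumber\\
&+4(2j+1)(j-1)\nabla^{j-2}\tau\cdot\nabla^{j-2}E
+2(2j+1)\nabla^{j-2}\Omega\cdot\nabla^{j-2}\Omega\nonumber\\
&+4(2j+1)(2j-1)\nabla^{j-2}E\cdot\nabla^{j-2}E+\cdots\Bigr\},
\end{align}
where $\varepsilon_j=(-1)^j/\bigl(2^{j+1}\cdot1\cdot3\cdots(2j+1)\bigr)$. The omitted terms have weight $2j$ and are at least cubic in $R$, $\Omega$, $E$ and their covariant derivatives. The classical formula for $a_2$ has the same form, apart from a multiple of $|R|^2-4|\rho|^2+\tau^2$. That expression does not involve $E$, and it vanishes in dimension three.

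Let $\delta$ denote a flat metric. For a symmetric $2$-tensor $h$ on $T^3=\R^3/2\pi\mathbb Z^3$, put
\[
Q_k(h)=\frac{d^2}{d\epsilon^2}\Big|_{\epsilon=0}P_k(T^3,\delta+\epsilon h).
\]

\begin{lem}\label{l:torus}
As $h$ varies, the polynomials $Q_1(h)$ span $\R u$. For each $k\ge2$, the polynomials $Q_k(h)$ span the space of polynomials of degree at most one.
\end{lem}

\begin{proof}
The metric $\varphi^4\delta$ has total scalar curvature $8\int|\nabla\varphi|^2$. So the second variation of $\int\tau$ is not identically zero, which proves the first claim.

For $k\ge2$ put $\mathcal S=\int|\nabla^{k-2}\tau|^2$ and $\mathcal R=\int|\nabla^{k-2}\rho|^2$. On $1$-forms we have $E=-\rho$ and
\[
\int\tr\bigl(\nabla^{k-2}\Omega\cdot\nabla^{k-2}\Omega\bigr)=-\int|\nabla^{k-2}R|^2=\mathcal S-4\mathcal R,
\]
the last equality because the dimension is three. Thus \eqref{e:bgo} gives, modulo $O(\epsilon^3)$,
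\[
a_k^0=\varepsilon_k\bigl((k^2-k-1)\mathcal S+2\mathcal R\bigr),\qquad
a_k^1-3a_k^0=\varepsilon_k(2k+1)(4k-6)(-\mathcal S+2\mathcal R).
\]
The vectors $(k^2-k-1,2)$ and $(-1,2)$ have determinant $2k(k-1)\ne0$. So it suffices to find two tensors $h$ for which the $\epsilon^2$ terms of $(\mathcal S,\mathcal R)$ are linearly independent.

For $h=\cos x_1\,\delta$ the linearized scalar curvature is a nonzero multiple of $\cos x_1$. For $h=\cos x_1\,(dx_2^2-dx_3^2)$ it is zero, while the linearized Ricci tensor is $h/2$. These two tensors have the required property.
\end{proof}

\section{Main Results}

The first theorem is the converse of Corollary \ref{c:difference}, in a local form.

\begin{thm}\label{t:main}
Let $(X_1,g_1)$ and $(X_2,g_2)$ be locally orientable Riemannian orbifolds of the same dimension $m\ge3$ and the same volume. Let $U_i\subset X_i$ be nonempty open sets, and let $\eta>0$.
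\begin{itemize}
\item[(1)] There are smooth metrics $g_i'$, equal to $g_i$ outside $U_i$ and with $|g_i'-g_i|_{g_i}<\eta$, such that
\[
a_j^0(X_1,g_1')=a_j^0(X_2,g_2')\qquad\text{for all }j\ge0 .
\]
\item[(2)] If the two orbifolds also have the same Euler characteristic and the same cone volume, then these metrics can be chosen so that
\[
a_j^r(X_1,g_1')=a_j^r(X_2,g_2')\qquad\text{for all }j\ge0\text{ and }0\le r\le m .
\]
\end{itemize}
\end{thm}

This leads to a classification.

\begin{cor}\label{c:class}
Let $X_1$ and $X_2$ be locally orientable orbifolds of dimension $m\ge3$. They always admit metrics with the same heat invariants on functions. They admit metrics with the same heat invariants on forms of every degree if and only if $\chi(X_1)=\chi(X_2)$ and either both or neither have a singular stratum of codimension two.
\end{cor}

In particular, any two closed connected manifolds of dimension $m\ge3$ with the same Euler characteristic carry metrics whose Hodge heat traces agree to infinite order. The next corollary shows that the detection theorems of \cite{DGGW} and \cite{G6} are sharp.

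\begin{cor}\label{c:manifold}
Let $X$ be an orbifold of dimension $m\ge3$.
\begin{itemize}
\item[(1)] Some metric on $X$ has the same heat trace expansion on functions as a closed Riemannian manifold if and only if $X$ is locally orientable.
\item[(2)] Some metric on $X$ has the same heat trace expansions on forms of every degree as a closed Riemannian manifold if and only if $X$ is locally orientable and its singular set is empty or has codimension at least four.
\end{itemize}
\end{cor}

For a foliation there is another freedom, which leaves the transverse geometry untouched. If $f$ is a smooth basic function, let $g^f$ be the metric obtained from $g$ by multiplying it by $e^{4f/p}$ on $T\mathcal F$ and keeping the orthogonal complement and its metric. This metric is bundle-like and has the same transverse metric. Its mean curvature form differs from that of $g$ by $-2\,df$, so it is basic if that of $g$ is.

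\begin{thm}\label{t:basic}
Let $(M_i,\mathcal F_i,g_i)$, $i=1,2$, be Riemannian foliations with regular closure. Suppose that their leaf spaces are locally orientable and have the same dimension $m\ge1$ and the same volume. Then there are smooth basic functions $f_i$ such that the basic Laplacians of the metrics $g_i^{f_i}$ satisfy
\[
\Tr e^{-t\Delta_{B,1}}-\Tr e^{-t\Delta_{B,2}}=O(t^\infty)\qquad(t\to0).
\]
The $f_i$ can be taken uniformly small and supported over any given nonempty open subsets of the leaf spaces.
\end{thm}

So if the metric along the leaves is unknown, the basic heat invariants on functions determine only the dimension and volume of a locally orientable leaf space. Any further transverse information must be sought elsewhere, for instance in the singularities of the wave trace at nonzero times studied in \cite{Sa}.

Our last result concerns the whole spectrum.

\begin{thm}\label{t:exact}
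For every $m\ge2$ there is a Riemannian flow on a closed connected manifold, with geodesic leaves and with leaf closures of each of the dimensions $1,\dots,m$, whose basic spectrum is that of the round sphere $S^m$ of radius $1/2$.
\end{thm}

The same spectrum is the basic spectrum of the foliation of $S^m\times S^1$ by circles. Hence the basic wave trace does not determine whether a foliation has regular closure, or whether its leaf space is a smooth manifold.

\section{Proof of the Main Results}

We first study compactly supported perturbations of Euclidean space. Let $\mathcal H$ be the space of smooth symmetric $2$-tensors with compact support in the open unit ball of $\R^m$, $m\ge3$. For a compactly supported $h$ with $\delta+h$ positive, embed its support in a large flat torus $T^m$ and put
\[
\mathcal A_j(h)=P_j(T^m,\delta+h)-P_j(T^m,\delta).
\]
By Corollary \ref{c:difference}, $\mathcal A_j(h)\in\mathcal V_j$. By locality, $\mathcal A_j(h)$ is also the change in $P_j$ when $h$ is placed in a Euclidean ball in the regular part of any locally orientable orbifold. The map $\mathcal A_j$ is translation invariant and is additive on tensors with disjoint supports. If $h_\varrho$ has components $h_{ab}(x/\varrho)$, then
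\begin{equation}\label{e:scale}
\mathcal A_j(h_\varrho)=\varrho^{m-2j}\mathcal A_j(h).
\end{equation}

The point of the next proposition is that the bound on $e$ does not depend on $k$.

\begin{prop}\label{p:span}
Let $k\ge0$ and $\mathcal A=(\mathcal A_0,\dots,\mathcal A_k)$. The vectors
\[
\frac{d^e}{d\epsilon^e}\Big|_{\epsilon=0}\mathcal A(\epsilon h),\qquad h\in\mathcal H,\quad1\le e\le m,
\]
span $\mathcal V_0\oplus\cdots\oplus\mathcal V_k$.
\end{prop}

\begin{proof}
Let $(\ell_0,\dots,\ell_k)$ be a linear functional that annihilates these vectors. Replace $h$ by $h_\varrho$ with $0<\varrho\le1$. The powers of $\varrho$ in \eqref{e:scale} are distinct, so each $\ell_j$ annihilates the $j$th components separately. Clearly $\ell_0=0$, since $\mathcal A_0$ is the change of volume. Fix $j\ge1$ and extend $\ell_j$ to a linear functional $\ell$ on $\R[u]$. We must show that $\ell$ vanishes on $\mathcal V_j$.

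On closed $m$-manifolds, $I(g)=\ell(P_j(g))$ is the integral of a local Riemannian invariant. Its first variation in a direction $h'$ is therefore $\int\langle\mathcal T(g),h'\rangle\,dv_g$, where $\mathcal T$ is a natural tensor. In coordinates, $\mathcal T(g)$ is a smooth function of a finite jet of $g$.

Apply the hypothesis to $h+\zeta h'$, with $h,h'\in\mathcal H$, and differentiate at $\zeta=0$. This gives
\[
\int\langle\mathcal T(\delta+\epsilon h),h'\rangle\,dv_{\delta+\epsilon h}=O(\epsilon^m).
\]
Since $h'$ is arbitrary, the Taylor coefficients of $\mathcal T(\delta+\epsilon h)$ of order less than $m$ in $\epsilon$ vanish at every point. The jet of $h$ at the origin is also arbitrary. Hence
\begin{equation}\label{e:flat}
\mathcal T\text{ vanishes to order $m$ at the jet of the Euclidean metric.}
\end{equation}

This is a pointwise statement, so we may apply it to metrics that are close to flat only locally. Let $h$ be a symmetric tensor on $T^3$, let $S^2_\kappa$ be the sphere of curvature $\kappa>0$, and consider
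\[
W_{\epsilon,\kappa}=(T^3,\delta+\epsilon h)\times(S^2_\kappa)^s\times T^{m-3-2s}.
\]
The last factor is a point or a circle. About any point, $S^2_\kappa$ has coordinates in which its metric is $(1+\kappa|x|^2/4)^{-2}\delta$. So at every point of $W_{\epsilon,\kappa}$ the jet of the metric is within $O(|\epsilon|+\kappa)$ of the Euclidean jet. Let $v_\kappa$ be the volume of the product of the factors other than $T^3$. By \eqref{e:flat},
\begin{equation}\label{e:small}
v_\kappa^{-1}\,\partial_\epsilon I(W_{\epsilon,\kappa})=O\bigl((|\epsilon|+\kappa)^m\bigr).
\end{equation}

We now compute the left side. On a $2$-sphere, $\Tr e^{-t\Delta^2}=\Tr e^{-t\Delta^0}$ and $\Tr e^{-t\Delta^1}=2\Tr e^{-t\Delta^0}-2$. It follows that
\[
\frac1{\vol(S^2_\kappa)}\sum_iP_i(S^2_\kappa)t^i=\sigma(\kappa t),\qquad
\sigma(t)=1+2ut+\sum_{i\ge2}c_it^i,
\]
where the $c_i$ do not depend on $u$. Write $\sigma(t)^s=\sum_lp_l(u)t^l$. For $l\le s$, the polynomial $p_l$ has degree exactly $l$. By multiplicativity,
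\[
v_\kappa^{-1}I(W_{\epsilon,\kappa})=\sum_{l=0}^j\kappa^l\,\ell\bigl(p_l\cdot P_{j-l}(T^3,\delta+\epsilon h)\bigr).
\]
For $l\le s$ we have $l+1<m$, so the coefficient of $\epsilon\kappa^l$ on the left of \eqref{e:small} must vanish. That is,
\[
\ell\bigl(p_l\,Q_{j-l}(h)\bigr)=0\qquad\text{for all }h\text{ and all }l\le\min(j-1,s).
\]

By Lemma \ref{l:torus}, $\ell$ annihilates $p_l$ and $up_l$ for $0\le l\le\min(j-2,s)$. It also annihilates $up_{j-1}$ if $j\le s+1$. For $j=1$ this says that $\ell(u)=0$. For $j\ge2$ the list contains a polynomial of each degree from $0$ to $\min(j,s+1)$. In both cases $\ell$ vanishes on $\mathcal V_j$.
\end{proof}

Some heat invariants can be moved in only one direction by a small perturbation of a flat metric. We therefore work with differences of two perturbations, one for each orbifold.

\begin{prop}\label{p:step}
Let $k\ge1$, let $v\in\mathcal V_k$, and let $N$ be an integer with $0\le N<2k/m$. For every ball $B\subset\R^m$ and every $\eta>0$, there are tensors $h^+$ and $h^-$, compactly supported in $B$, such that $\|h^\pm\|_{C^N}<\eta$ and
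\[
\mathcal A_j(h^+)-\mathcal A_j(h^-)=
\begin{cases}0,&0\le j<k,\\ v,&j=k.\end{cases}
\]
\end{prop}

\begin{proof}
By Proposition \ref{p:span}, the space $\mathcal V=\mathcal V_0\oplus\cdots\oplus\mathcal V_k$ has a finite basis of vectors
\[
b_i=\frac{d^{e_i}}{d\epsilon^{e_i}}\Big|_{\epsilon=0}\mathcal A(\epsilon h_i),\qquad h_i\in\mathcal H,\quad 1\le e_i\le m .
\]
Form the finite differences
\[
\Gamma_i(\epsilon)=\sum_{l=0}^{e_i}(-1)^{e_i-l}\binom{e_i}{l}\mathcal A(l\epsilon h_i)=\epsilon^{e_i}b_i+O(\epsilon^{e_i+1}).
\]
For small $z=(z_i)$ put
\[
\Phi(z)=\sum_i\operatorname{sgn}(z_i)\,\Gamma_i\bigl(|z_i|^{1/e_i}\bigr).
\]
This map is continuous, and $\Phi(z)=\sum_iz_ib_i+o(|z|)$. By Brouwer's fixed point theorem, every small $\xi\in\mathcal V$ equals $\Phi(z)$ for some $z$ with $|z|\le C|\xi|$.

The coefficients in $\Gamma_i$ are integers. So there is a number $J$, independent of $\xi$, such that every small $\xi$ can be written as
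\begin{equation}\label{e:signed}
\xi=\sum_{a=1}^J\pm\mathcal A(w_a),\qquad w_a\in\mathcal H,\qquad\|w_a\|_{C^N}\le C|\xi|^{1/m}.
\end{equation}

For small $\varrho$, the ball $B$ contains $KJ$ disjoint balls of radius $\varrho$, where $K$ is an integer with $K\ge c\varrho^{-m}$ and $c>0$ does not depend on $\varrho$. Apply \eqref{e:signed} to
\[
\xi=\bigl(0,\dots,0,K^{-1}\varrho^{2k-m}v\bigr),\qquad|\xi|\le C\varrho^{2k}.
\]
Place $K$ translates of each $(w_a)_\varrho$ in these balls. Let $h^+$ be the sum of those that carry a plus sign in \eqref{e:signed}, and let $h^-$ be the sum of the others.

By additivity and \eqref{e:scale}, $\mathcal A_j(h^+)-\mathcal A_j(h^-)$ is $K\varrho^{m-2j}$ times the $j$th component of $\xi$, as required. Since the supports are disjoint,
\[
\|h^\pm\|_{C^N}\le C\varrho^{2k/m-N},
\]
and this tends to zero with $\varrho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
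Shrink $U_i$ so that its closure lies in the regular part. In normal coordinates at a point of $U_i$, use a cutoff function to replace $g_i$ by the Euclidean metric on a small ball. As the radius tends to zero, so do the uniform norm of this change and the change of volume. The volumes can then be made equal again by a uniformly small conformal change in another part of $U_1$. The cone volumes are not affected. So we may assume that $U_1$ and $U_2$ contain isometric copies of one Euclidean ball $B$.

Choose disjoint balls $B_1,B_2,\dots$ inside a compact subset of $B$. Let $N_k$ be the largest integer less than $2k/m$. Then $N_k\geq0$ and $N_k\to\infty$.

For (2), we construct tensors $h_k^\pm$ supported in $B_k$ by induction. Put
\[
g_1^{(k)}=g_1+\sum_{i\le k}h_i^+,\qquad g_2^{(k)}=g_2+\sum_{i\le k}h_i^- .
\]
Suppose that $g_1^{(k-1)}$ and $g_2^{(k-1)}$ have the same $P_j$ for $j<k$. For $k=1$ this is the equality of the volumes. By Corollary \ref{c:difference},
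\[
v=P_k\bigl(X_2,g_2^{(k-1)}\bigr)-P_k\bigl(X_1,g_1^{(k-1)}\bigr)\in\mathcal V_k .
\]
Both metrics are still Euclidean on $B_k$. Proposition \ref{p:step} gives $h_k^\pm$ with $\|h_k^\pm\|_{C^{N_k}}<2^{-k}\min(\eta,1)/C_m$, where $C_m$ is a large dimensional constant, such that $g_1^{(k)}$ and $g_2^{(k)}$ have the same $P_j$ for $j\le k$.

Since $N_k\to\infty$, the series $\sum_kh_k^\pm$ converge in $C^N$ for every $N$. The limits $g_i'$ are therefore smooth metrics, uniformly as close to $g_i$ as we wish. Each $P_j$ is continuous in the $C^\infty$ topology, so $P_j(X_1,g_1')=P_j(X_2,g_2')$ for all $j$.

For (1), note that evaluation at $u=1/6$ maps each $\mathcal V_k$ onto $\R$. At the $k$th step choose any $v\in\mathcal V_k$ with
\[
v(1/6)=a_k^0\bigl(X_2,g_2^{(k-1)}\bigr)-a_k^0\bigl(X_1,g_1^{(k-1)}\bigr),
\]
and argue in the same way.
\end{proof}

\begin{proof}[Proofs of Corollaries \ref{c:class} and \ref{c:manifold}]
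The volumes can always be made equal by scaling, which gives the first statement of Corollary \ref{c:class}. The conditions in the second statement are necessary by Lemma \ref{l:relations}.

Suppose that they hold, and choose any metrics. If both orbifolds have strata of codimension two, rescale one metric so that the cone volumes agree; this is possible because $m>2$. Otherwise both cone volumes are zero. Then increase the smaller of the two volumes by a conformal change on a ball in the regular part, and apply Theorem \ref{t:main}(2).

We turn to Corollary \ref{c:manifold}. If $X$ is not locally orientable, consider the isotropy elements whose fixed sets have the least odd codimension. By \eqref{e:lead}, they contribute to the heat trace on functions a positive multiple of a power of $t$ that does not occur for an $m$-manifold. This is the argument of \cite{DGGW,RS}. Together with Corollary \ref{c:class}, it proves (1).

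In a locally orientable orbifold, the singular set is locally a union of fixed sets of even codimension. So it is empty or has codimension at least four exactly when there is no stratum of codimension two. To deduce (2) from Corollary \ref{c:class}, it remains to find a closed connected manifold with Euler characteristic $\chi(X)$. If $m$ is odd, any manifold will do, by Lemma \ref{l:relations}(2). If $m$ is even, a connected sum with $S^2\times S^{m-2}$ raises the Euler characteristic by two, and a connected sum with $\R P^m$ lowers it by one. So every integer occurs.
\end{proof}

In Theorem \ref{t:basic} the transverse metric cannot be flattened, and we use oscillating functions in place of rescaled ones.

\begin{proof}[Proof of Theorem \ref{t:basic}]
Passing from $g$ to $g^f$ multiplies the volume element of $M$, and hence $\phi$, by $e^{2f}$. The potential in \eqref{e:schr} becomes
\begin{equation}\label{e:Vf}
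V_f=V-\Delta_Xf+|\nabla f|^2+\langle\nabla f,\nabla\log\phi\rangle .
\end{equation}
For $f$ supported in the regular part of $X$, let $\alpha_j(f)$ be the resulting change in $a_j(\Delta_B)$. Then $\alpha_0=0$. For $j\ge1$, $\alpha_j(f)$ is the integral of a polynomial in the derivatives of $f$, with smooth coefficients and no constant term. Each monomial contains at most $2j$ derivatives in total.

The part of $\alpha_j$ that is quadratic in $f$ and contains $2j$ derivatives can be read off. For $j=1$ it is $-\int|\nabla f|^2$, since the density of $a_1$ is $\tau/6-V_f$. For $j\ge2$, by \eqref{e:bgo} with $E=-V_f$ and by \eqref{e:Vf}, it is
\[
C_j\int|\nabla^{j-2}\Delta_Xf|^2,\qquad C_j=4(4j^2-1)\varepsilon_j\ne0 .
\]
Put $C_1=-1$.

Fix $k\ge1$. In each leaf space $X_i$, choose a small ball in the regular part on which there is a smooth function $x$ with $|dx|=1$; the distance from a nearby point will do. In each of the two balls choose smooth functions $\beta_1,\dots,\beta_k$ with disjoint compact supports and $\int\beta_l^2=2$. For $z\in\R^k$ and $\lambda\geq1$ define, on $X_1$ and $X_2$ respectively,
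\[
f^+=\lambda^{-k}\sum_{z_l>0}\sqrt{z_l}\,\beta_l\cos(l\lambda x),\qquad
f^-=\lambda^{-k}\sum_{z_l<0}\sqrt{-z_l}\,\beta_l\cos(l\lambda x).
\]

Let $z$ range over a compact set, and let $1\le j\le k$. The terms of $\alpha_j(f^\pm)$ that are linear in $f^\pm$ are $O(\lambda^{-\infty})$, because $dx\ne0$. The terms of degree three or more are $O(\lambda^{2j-3k})$. The quadratic terms with fewer than $2j$ derivatives are $O(\lambda^{2j-2k-1})$. Therefore, as $\lambda\to\infty$,
\[
\Psi_\lambda(z)_j:=\lambda^{2k-2j}\bigl(\alpha_j(f^+)-\alpha_j(f^-)\bigr)\longrightarrow C_j\sum_{l=1}^kl^{2j}z_l=:(\Psi z)_j ,
\]
uniformly in $z$. The map $\Psi_\lambda:\R^k\to\R^k$ is continuous, and the linear map $\Psi$ is invertible by Vandermonde's determinant.

Given $v\in\R$, put $z_*=\Psi^{-1}(0,\dots,0,v)$. For large $\lambda$, the map
\[
z\mapsto z_*-\Psi^{-1}\bigl(\Psi_\lambda(z)-\Psi z\bigr)
\]
sends the closed unit ball about $z_*$ into itself, so it has a fixed point. At that point $\alpha_j(f^+)=\alpha_j(f^-)$ for $j<k$, and $\alpha_k(f^+)-\alpha_k(f^-)=v$. Moreover $\|f^\pm\|_{C^{k-1}}=O(\lambda^{-1})$.

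The invariants $a_0$ agree by hypothesis. Choose a sequence of disjoint balls inside one coordinate ball in each of the given open sets. In the $k$th pair of balls, use the construction above to make the invariants $a_k$ agree without disturbing the agreement of the earlier ones, taking $\|f_k^\pm\|_{C^{k-1}}<2^{-k}\eta$. The sums $f_1=\sum_kf_k^+$ and $f_2=\sum_kf_k^-$ converge in $C^\infty$ and are bounded by $\eta$. By continuity, all the heat invariants agree in the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exact}]
Choose $\theta_1,\dots,\theta_{m-1}$ so that these numbers and $\pi$ are rationally independent. Let
\[
A=\operatorname{diag}(e^{i\theta_1},\dots,e^{i\theta_{m-1}},-1)
\]
act on the unit sphere $S^{2m-1}\subset\mathbb C^m$. Let $M$ be the quotient of the Riemannian product $S^{2m-1}\times\R$ by $(z,x)\mapsto(Az,x+1)$, foliated by the images of the lines $\{z\}\times\R$. This is a Riemannian flow with geodesic leaves.

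The closure of the group generated by $A$ is $H=T^{m-1}\times\{\pm1\}$. The closure of the leaf through $z$ therefore has dimension $1+\#\{i<m:z_i\ne0\}$, and this takes every value from $1$ to $m$. The basic functions are the $H$-invariant functions on the sphere, and $\Delta_B$ is the restriction of the Laplacian of the sphere.

The invariant polynomials are the polynomials in $|z_1|^2,\dots,|z_{m-1}|^2$ whose coefficients are even polynomials on the last copy of $\mathbb C=\R^2$. All have even degree. Let $d_l$ be the dimension of the space of invariant harmonic polynomials of degree $2l$. Then
\[
\sum_{l\ge0}d_lq^l=(1-q)\cdot\frac1{(1-q)^{m-1}}\cdot\frac{1+q}{(1-q)^2}=\frac{1+q}{(1-q)^m}.
\]
So $d_l$ is the dimension of the space of spherical harmonics of degree $l$ on $S^m$. The corresponding eigenvalue of $\Delta_B$ is
\[
2l(2l+2m-2)=4l(l+m-1),
\]
which is the eigenvalue of those harmonics on the sphere of radius $1/2$.
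\end{proof}

\section{Examples}

\subsection{Two Suspensions of the Three-Sphere}

Let $\theta$ be an irrational multiple of $\pi$, and suspend the rotations $\operatorname{diag}(e^{i\theta},e^{i\theta})$ and $\operatorname{diag}(e^{i\theta},-1)$ of $S^3$. This gives two locally isometric Riemannian flows on $S^3\times S^1$.

The leaf closures of the first flow are the fibres of a torus bundle over the base $S^2$ of the Hopf fibration. The second is the flow of Theorem \ref{t:exact} with $m=2$. It has a singular stratum of closed leaves, and its leaf space is a disk with one cone point. Both flows have basic eigenvalues $4l(l+1)$ with multiplicity $2l+1$.

The two closed subgroups of $SO(4)$ involved have spaces of invariants of the same dimension in each representation that occurs in $L^2(S^3)$. This is the kind of equivalence used by Sutton \cite{Su} and in \cite{AS}. Here one of the groups acts freely and the other has singular orbits.

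\subsection{A Flat Orbifold with Isolated Singularities}

Let $X=T^4/\{\pm1\}$ with a flat metric. It has sixteen isolated singular points, and $\chi(X)=8$. The element $-1$ fixes only the zero Fourier mode, so it contributes the constant $\frac12(1+y)^4$ to $\sum_r(-y)^r\Tr e^{-t\Delta^r}$. Hence
\[
P_0=\vol(X),\qquad P_2=8\pi^2\Bigl(4u+\frac13\Bigr)^2,
\]
and all other heat polynomials vanish.

By Theorem \ref{t:main}, after an arbitrarily $C^0$-small change of the metric in one small ball, $X$ has the same heat invariants in every degree as a metric on the connected sum of three copies of $S^2\times S^2$. By Theorem \ref{t:basic}, there are also foliations with the same basic heat invariants whose leaf spaces are the flat orbifold $X$ itself and a round $4$-sphere of the same volume.

\subsection{A Locally Symmetric Pair}

The metrics in Theorem \ref{t:main} are not constructed to be real analytic. The following example shows that analyticity does not allow the heat invariants on functions to detect singularities either.

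Let $Y$ be the quotient of the unit sphere $S^3$ by $\operatorname{diag}(1,1,-1,-1)$. It is singular along a circle. The eigenvalue $n^2-1$ has multiplicity $n^2/2$ for even $n$ and $(n^2+1)/2$ for odd $n$. By Poisson summation,
\[
\Tr e^{-t\Delta_Y}=\pi^2(4\pi t)^{-3/2}e^{t}(1+t)+O(e^{-c/t}).
\]
The heat kernels of the hyperbolic spaces of curvature $-K$ in dimensions three and five take the following values on the diagonal:
\[
(4\pi t)^{-3/2}e^{-Kt},\qquad(4\pi t)^{-5/2}e^{-4Kt}\Bigl(1+\frac23Kt\Bigr).
\]
Let $N^3$ and $N^5$ be closed manifolds of constant curvature $-7$ and $-3/2$. Choose the length of a circle $S^1$ so that the orbifold $Y\times N^3$ and the manifold $N^5\times S^1$ have the same volume $v$. Then both heat traces equal
\[
v\,(4\pi t)^{-3}e^{-6t}(1+t)+O(e^{-c/t})
\]
for some $c>0$. Since $Y\times N^3$ has positive cone volume, Lemma \ref{l:relations}(3) shows that the heat invariants on $1$-forms do distinguish these two spaces.

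\begin{thebibliography}{99}

\bibitem{AS} I. M. Adelstein and M. R. Sandoval, \emph{The $G$-invariant spectrum and non-orbifold singularities}, Arch. Math. (Basel) 109 (2017), 563--573.

\bibitem{BGO} T. Branson, P. Gilkey and B. \O rsted, \emph{Leading terms in the heat invariants}, Proc. Amer. Math. Soc. 109 (1990), 437--450.

\bibitem{CdV} Y. Colin de Verdi\`ere, \emph{Construction de laplaciens dont une partie finie du spectre est donn\'ee}, Ann. Sci. \'Ecole Norm. Sup. 20 (1987), 599--615.

\bibitem{Do} H. Donnelly, \emph{Spectrum and the fixed point sets of isometries I}, Math. Ann. 224 (1976), 161--170.

\bibitem{DGGW} E. B. Dryden, C. S. Gordon, S. J. Greenwald and D. L. Webb, \emph{Asymptotic expansion of the heat kernel for orbifolds}, Michigan Math. J. 56 (2008), 205--238.

\bibitem{Gi} P. B. Gilkey, \emph{Invariance Theory, the Heat Equation, and the Atiyah--Singer Index Theorem}, 2nd ed., CRC Press, 1995.

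\bibitem{G6} K. Gittins, C. Gordon, M. Khalile, I. Membrillo Solis, M. Sandoval and E. Stanhope, \emph{Do the Hodge spectra distinguish orbifolds from manifolds? Part 1}, Michigan Math. J. 74 (2024).

\bibitem{GR} C. S. Gordon and J. P. Rossetti, \emph{Boundary volume and length spectra of Riemannian manifolds: what the middle degree Hodge spectrum doesn't reveal}, Ann. Inst. Fourier 53 (2003), 2297--2314.

\bibitem{Lo} J. Lohkamp, \emph{Discontinuity of geometric expansions}, Comment. Math. Helv. 71 (1996), 213--228.

\bibitem{Molino} P. Molino, \emph{Riemannian Foliations}, Progress in Mathematics 73, Birkh\"auser, 1988.

\bibitem{PaRi} E. Park and K. Richardson, \emph{The basic Laplacian of a Riemannian foliation}, Amer. J. Math. 118 (1996), 1249--1275.

\bibitem{Pa} V. K. Patodi, \emph{Curvature and the eigenforms of the Laplace operator}, J. Differential Geom. 5 (1971), 233--249.

\bibitem{Ri} K. Richardson, \emph{Traces of heat operators on Riemannian foliations}, Trans. Amer. Math. Soc. 362 (2010), 2301--2337; arXiv:0710.1324.

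\bibitem{RS} S. Richardson and E. Stanhope, \emph{You can hear the local orientability of an orbifold}, Differential Geom. Appl. 68 (2020), 101577.

\bibitem{Sa} M. R. Sandoval, \emph{The singularities of the wave trace of the basic Laplacian of a Riemannian foliation}, J. Funct. Anal. 243 (2007), 1--27.

\bibitem{Su} C. J. Sutton, \emph{Isospectral simply-connected homogeneous spaces and the spectral rigidity of group actions}, Comment. Math. Helv. 77 (2002), 701--717.

\end{thebibliography}

\end{document}
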